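# $U_q(\mathfrak{sl}_3)$ web polymers: Determinants, sharp transition and criticality of the dense phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kuperberg $A_2$ web model on the hexagonal lattice at $q={\rm e}^{i\pi/3}$, where it is the rank-two counterpart of self-avoiding polygons. Its phase diagram has so far been inferred from transfer matrices on narrow cylinders. We prove that, for every vertex fugacity $y>0$, a single threshold $x_{\rm c}(y)$ of the bond fugacity separates a non-critical phase from a critical one. Below the threshold the web is microscopic and electric partition functions are bounded. For every $x>x_{\rm c}(y)$ the faces of the web have exponentially decaying diameters, so its fractal dimension is $2$. Electric two-point functions then grow at least like a power of the distance, and the leading coefficient of the electric weight grows logarithmically. In particular, no second non-critical phase appears at large fugacities. The proofs rest on an expression of electric Kuperberg weights as twisted Laplacian determinants.

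## 1 Introduction

The $O(N)$ loop model on the hexagonal lattice $\mathbb H$ is expected to have a non-critical phase at small bond fugacity, a dilute critical point, and an extended dense critical phase [6]. In the polymer limit $N\to0$, the position of the transition is a theorem [7], and supercritical walks are known to be space-filling [8].

Lafay, Gainutdinov and Jacobsen extended this model to webs [1], weighted by the rules of the $A_2$ spider [5]. In [2] they gave it a local formulation, defined its electromagnetic defects, and explored its phase diagram on cylinders of circumference $5$ and $6$. They observed dilute and dense phases, and interpreted a further region at large fugacities as frozen and non-critical. They later found integrable points for a variant with a complex bending weight and studied them numerically [3]. The cellular structure of the web algebra was obtained in [4]. To our knowledge, criticality of the dense phase has not been proved, except at points that reduce to solved spin or loop models.

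We prove it here for the polymer point $q={\rm e}^{i\pi/3}$, one of the three values examined in [2]. The result, stated in Section 2, holds for all positive fugacities off the transition curve and does not use integrability.

In Section 3 we write the weight of a web with two electric charges as a determinant. Without charges, this reduces to Tutte's observation [10] that the tree number of a bicubic map is a special value of Jaeger's polynomial [9]; see also [11]. Twisted Laplacians were studied by Forman [12] and Kenyon [13].

The determinant describes a random walk on the web. It is useful only if the faces are small, and this is shown in Section 4. Wide holes are excluded by the filling strategy of Duminil-Copin, Kozma and Yadin [8]. Long thin faces need a different argument, which has no analogue for a single polygon. We cut them by local surgeries and recover the positions of the cuts from a spanning tree.

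Section 5 derives the electric correlations, using test flows in the spirit of the variational principles for non-reversible walks [14, 15]. Section 6 contains our conclusions. Facts on digraphs and two lattice constructions are collected in Appendices A and B.

## 2 The web model at the polymer point

### 2.1 Geometrical definition

As in [2], the lattice has *nodes* and *links*, a web has *vertices* and *edges*, and a *bond* is a link covered by the web. The hexagons are the sites of the triangular lattice $\mathbb T$, with graph distance $|p-p'|$. We write $\Lambda_r(p)$ for the ball of radius $r$ about $p$, and $\Lambda_L=\Lambda_L(0)$. The hexagons at distance exactly $r$ from $p$ form a *circle* with six *corners*. A corner has three neighbours on the next circle, and any other hexagon of the circle has two.

Give each hexagon a spin $\sigma(p)\in\mathbb Z_3$, with $\sigma=0$ outside $\Lambda_L$. Draw a bond between unequal spins, oriented so that the left spin minus the right spin is $1$. This is a bijection onto the closed Kuperberg webs drawn on the hexagons of $\Lambda_L$ [1]. The *faces* of the web are the clusters of equal spins, and $F(p)$ is the face containing $p$. The faces of a connected web are discs on the sphere.

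The Kuperberg weight $w_{\rm K}(c)$ is computed by three rules [5]. A loop gives $[3]_q$, a digon is replaced by $[2]_q$ times an edge, and a square is replaced by the sum of its two resolutions. At $q={\rm e}^{i\pi/3}$ we have $[2]_q=1$ and $[3]_q=0$. Following [2, Sec. 6], we set for $c\ne\emptyset$
$$
\tau(c)=\lim_{q\to{\rm e}^{i\pi/3}}\frac{w_{\rm K}(c)}{[3]_q},\qquad W(c)=x^{N(c)}y^{V(c)}\tau(c),\qquad Z=\sum_{c\neq\emptyset}W(c).
$$
Here $N$ counts bonds and $V$ counts vertices. Only connected webs contribute. We write $\mathbb P=W/Z$, and $\mathbb E$ for its expectation.

### 2.2 Electric partition functions

Mark the centres of two hexagons $a\ne b$. The *winding* of a closed oriented curve is its winding number about $a$ minus that about $b$. A simple curve is *essential* if its winding is non-zero, hence $\pm1$.

By Euler's formula, a connected web with vertices satisfies $\sum_f(6-\deg f)=12$. It therefore has a digon or a square containing no marked point. Reducing only such faces, one component at a time, turns $c$ into a sum of loop configurations, which we call the *terms* of $c$. Give weight $\tilde n$ to essential loops and $0$ to the others. The result is a polynomial $w_c(\tilde n)$ with non-negative coefficients, multiplicative over components. It is the electric Kuperberg weight of [2, Sec. 4.2] for a charge parallel to the Weyl vector, and it does not depend on the order of reduction. The electric partition function is
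$$
Z^{ab}(\tilde n)=\sum_c x^{N(c)}y^{V(c)}w_c(\tilde n).
$$

### 2.3 Phase diagram

Let $p_n$ be the sum of $y^V\tau$ over connected webs with $n$ bonds, counted up to translation, and define
$$
x_{\rm c}(y)^{-1}=\limsup_n p_n^{1/n}.
$$
Our main result is that, for every $y>0$ and $\tilde n>0$, one has $0<x_{\rm c}(y)\le1$ and the following statements hold. Throughout, $C$ and $\beta$ denote positive constants, independent of $L,a,b$, that may change from line to line.

**(A)** If $x<x_{\rm c}(y)$, then $\mathbb P(N\ge n)\le C{\rm e}^{-\beta n}$ and $Z^{ab}(\tilde n)\le C$.

**(B)** If $x>x_{\rm c}(y)$, then for $a\in\Lambda_{L/4}$ and $r\le L/20$,
$$
\mathbb P\big(F(a)\not\subset\Lambda_r(a)\big)\le C{\rm e}^{-\beta r}.
$$

**(C)** If $x>x_{\rm c}(y)$, there is $\alpha>0$ such that, for $a,b\in\Lambda_{L/100}$ with $R=|a-b|\ge C$,
$$
Z^{ab}(\tilde n)/Z\ \ge\ \beta R^{\alpha}.
$$

**(D)** If $x>x_{\rm c}(y)$ and $\epsilon>0$, there is $C$ with the following property. For $a,b\in\Lambda_{L/100}$ with $R\ge C$, with probability at least $1-\epsilon$, either $\sigma(a)\ne\sigma(b)$ or
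$$
C^{-1}\log R\ \le\ \lim_{\tilde n\to0}\frac{w_c(\tilde n)}{\tilde n^2\,\tau(c)}\ \le\ C\log R .
$$

By (B), the web passes within distance $r$ of two given bulk points with probability at least $1-2C{\rm e}^{-\beta r}$, however far apart they are. The fractal dimension discussed in [2, Sec. 6] is thus $D_{\rm f}=2$ in the dense phase.

Statements (C) and (D) express its criticality, since with a finite correlation length these quantities would saturate at large $R$. Growth, rather than decay, is the signature of a negative conformal weight. Statement (D) is not vacuous, as two among any four hexagons have equal spins.

## 3 Determinantal formulation

### 3.1 The twisted Laplacian

Fix $\kappa\in\mathbb Z_3$. A *$\kappa$-cycle* is a boundary component of a face of spin $\kappa$, oriented with that face on its left. Every vertex lies on exactly one $\kappa$-cycle. The edges on no $\kappa$-cycle are called *arcs*. They keep their web orientation, from $e^-$ to $e^+$.

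Contracting the $\kappa$-cycles gives a digraph $D=D_\kappa(c)$. Sources and sinks alternate along a $\kappa$-cycle, so $D$ is *balanced*: in-degrees equal out-degrees. We allow auxiliary two-valent vertices on arcs, and put at least one on any arc that is a closed loop.

Choose an antisymmetric integer function $\omega$ on oriented edges that sums to the winding along closed paths and vanishes on inessential $\kappa$-cycles. For $\zeta\in\mathbb C^*$ put
$$
(\Delta^\zeta f)(u)=\sum_{e:\,e^-=u}\big(f(u)-\zeta^{\omega(e)}f(e^+)\big),\qquad
Q_c(\zeta)=\det\Delta^\zeta\prod_{\gamma}\big(1-\zeta^{{\rm wind}\,\gamma}\big).
$$
The product runs over essential $\kappa$-cycles. The matrix is indexed by the other vertices of $D$, and $f=0$ on the essential ones. Changing $\omega$ only conjugates $\Delta^\zeta$. An auxiliary vertex can be eliminated by a Schur complement with pivot $1$, so their number is irrelevant.

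We now show that
$$
Q_c(\zeta)=\sum_{\text{terms of }c}\ \prod_{\text{loops }\lambda}\big(1-\zeta^{{\rm wind}\,\lambda}\big),\tag{1}
$$
where each loop is oriented as a $\kappa$-cycle or as an arc, according to its type.

This holds for a single loop, and $Q$ is multiplicative over components. Note also that $Q=0$ if $a$ and $b$ lie in the same face of some component: there we may take $\omega=0$, and constants are in the kernel. It remains to check the digon and square rules at an unmarked face of a connected web.

A digon of spin $\kappa$ is a two-valent vertex of $D$, which can be eliminated. Any other digon gives a self-loop of $D$ that contributes nothing to $\Delta^\zeta$, and the digon rule deletes it.

A square of spin $\kappa$ is a vertex with two incoming and two outgoing arcs. Gauge $\omega$ to zero near it, and insert auxiliary vertices $i_1,i_2$ and $o_1,o_2$ on these arcs. Put $s=(\delta_{o_1}+\delta_{o_2})/2$, $d=(\delta_{o_1}-\delta_{o_2})/2$ and $r_j=\delta_{i_j}-s$. After elimination of the square, the determinant is $2B(r_1,r_2)$, where $B$ is the determinant as an alternating bilinear function of rows $i_1,i_2$. The two resolutions give
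$$
B(r_1-d,r_2+d)+B(r_1+d,r_2-d)=2B(r_1,r_2),
$$
as required.

In any other square, two sides lie on $\kappa$-cycles $u,v$, and the other two are arcs $u\to v$ and $v\to u$. The first resolution deletes these arcs. The second, $c''$, also splices $u$ with $v$. The two arcs add to $\Delta^\zeta$ the matrix
$$
(\delta_u-h^{-1}\delta_v)(\delta_u-h\delta_v)^{T},\qquad h=\zeta^{\omega(u\to v)},
$$
where $\delta_u=0$ if $u$ is essential. This has rank at most one. Hence $Q_c$ is the value of $Q$ on the first resolution plus a remainder, which we must identify with $Q_{c''}$.

1. Suppose $u\ne v$ and at most one is essential. The remainder is obtained by identifying $u$ with $v$ in the determinant. Windings add under splicing, so it equals $Q_{c''}$.
2. Suppose $u=v$ is inessential and $\omega(u\to v)\ne0$. The remainder is obtained by deleting $u$ and multiplying by $(1-h)(1-h^{-1})$. This is $Q_{c''}$, since $u$ splits into two essential cycles of opposite windings.
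3. Otherwise the remainder is zero. If $u\ne v$ are both essential, they bound the two marked faces, which merge in $c''$. If $u=v$, splicing splits $c$ into two parts lying in disjoint discs. Their boundaries are not both essential, so one disc contains no marked point. In both situations $Q_{c''}=0$.

This proves (1).

### 3.2 Relation with spanning trees

Let $c$ be connected. Place $a$ and $b$ on the two sides of an edge, with $b$ in a face of spin $\kappa$. Every term then has exactly one essential loop, and $\tau(c)$ terms have no other loop. By (1) and the matrix-tree theorem,
$$
\tau(c)=\tau\big(D_\kappa(c)\big)\qquad\text{for every }\kappa,\tag{2}
$$
where $\tau(D)$ counts spanning trees oriented towards a fixed root. This is Tutte's identity. It shows that $\tau$ is multiplicative under connected sums. It also gives $\tau(c)\le2^{V/2}$, whence $x_{\rm c}>0$. Since arbitrarily long loops exist, $x_{\rm c}\le1$.

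For general $a,b$, equation (1) implies
$$
w_c(|1-\zeta|)\ge|Q_c(\zeta)|\quad\text{for }|\zeta|=1,\qquad w_c(2)=Q_c(-1).\tag{3}
$$

Suppose that $a,b$ lie in distinct faces of the same spin $\kappa$. A term made of essential loops then has at least two of them. If it has exactly two, they are $\kappa$-cycles of opposite windings. Expanding (1) at $\zeta=1$ gives
$$
\det\Delta^1=\tau(c)\,\mathcal R,\qquad w_c(\tilde n)=\tau(c)\,\mathcal R\,\tilde n^2+O(\tilde n^3),\tag{4}
$$
where $\mathcal R$ is the resistance between $F(a)$ and $F(b)$ in $D$, defined in Appendix A.

Finally, expanding each row over its arcs gives Forman's formula [12]. For any principal submatrix,
$$
\det\Delta^\zeta_U=\sum\ \prod_{\text{cycles}}\big(1-\zeta^{\rm wind}\big).\tag{5}
$$
The sum is over the choices of one outgoing arc at each vertex of $U$, and the product is over the cycles so formed. By planarity these have winding $0$ or $\pm1$.

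### 3.3 The non-critical phase

Let $x<x_{\rm c}$. A web has at most $|\Lambda_L|$ translates in the domain, and single hexagons give $Z\ge2x^6|\Lambda_L|$. This proves the first bound in (A).

For the second, let $c$ be a connected web with $n$ bonds separating $a$ from $b$. A ray from $a$ in a uniform direction crosses on average at most $C\sqrt n$ bonds, and likewise for $b$. Hence some path from $a$ to $b$ crosses $k\le C\sqrt n$ bonds. Reductions only merge faces, so $\deg w_c\le k$.

Take $\kappa=\sigma(b)$. Let $S$ consist of the $\kappa$-faces met by the path and the tails of the arcs it crosses, so that $|S|\le2k+1$. Every essential cycle in (5) meets $S$. Deleting the arcs chosen at $S$ therefore leaves a forest rooted at $S$, and by (A.2) there are at most $(2n)^{|S|}\tau(c)$ such forests. With (3) we obtain $w_c(2)\le4(2n)^{2|S|}\tau(c)$, and thus $w_c(\tilde n)\le{\rm e}^{C\sqrt n\log n}\tau(c)$.

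At most $Cn^2$ translates of $c$ separate $a$ from $b$. By multiplicativity,
$$
\log Z^{ab}(\tilde n)\le\sum_nCn^2\,{\rm e}^{C\sqrt n\log n}\,p_nx^n<\infty .
$$
This proves (A). From now on $x>x_{\rm c}(y)$.

## 4 Geometry of the dense phase

### 4.1 Holes

Let $d(p)$ be the distance from $p$ to the nearest hexagon with a different spin. We claim that, for $p\in\Lambda_{L/2}$,
$$
\mathbb P\big(d(p)=s\ \big|\ \text{spins outside }\Lambda_{s-1}(p)\big)\le C{\rm e}^{-\beta s^2}.\tag{6}
$$
We may assume that $s$ is large. Since the web is non-empty, $s\le3L/2$. With $\ell=\lfloor s/4\rfloor$ we then have $\Lambda_{\ell+2}(p)\subset\Lambda_L$.

Given the outside spins, at most three configurations have $d(p)=s$. Let $c$ be one of them, with $\sigma(p)=\kappa$. Choose a hexagon $k$ at distance $s$ from $p$ with spin different from $\kappa$, and not a corner if possible. Choose a neighbour $h$ of $k$ at distance $s-1$, which is not a corner unless $k$ is. The neighbours of $h$ with spin different from $\kappa$ are then $k$ and at most one hexagon adjacent to $k$.

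Any geodesic from $p$ to $h$ lies in $\Lambda_L$. This is clear if $\kappa\ne0$. If $\kappa=0$, it follows from $k\in\Lambda_L$ and the convexity of $\Lambda_L$.

Consider the set formed by $p+(\ell+1,0)$, the circle of radius $\ell+2$, and the part of such a geodesic outside that circle. Let $\Gamma$ be a shortest path in this set from $p+(\ell+1,0)$ to $h$. It has no chords and has length at most $Cs$. Giving $\Gamma$ the spin of $k$ changes $c$ by an isotopy. Moreover $\Gamma$ touches $\Lambda_\ell(p)$ only at the corner $p+(\ell,0)$.

Now fill $\Lambda_\ell(p)$ with any connected web $c'$, having spin $\kappa$ outside and spin $\sigma(k)$ at that corner. The result is a connected sum, of weight at least ${\rm e}^{-Cs}W(c)W(c')$. It agrees with $c$ outside $\Lambda_{s-1}(p)$. By Appendix B.1, together with the symmetries $\sigma\mapsto\kappa\pm\sigma$, the webs $c'$ have total weight at least ${\rm e}^{\beta\ell^2}$. This proves (6).

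### 4.2 Pivotal balls

Fix $m\ge5$ and put $M=2m+4$. Consider a family of balls $B=\Lambda_m(p)\subset\Lambda_L$ avoiding $a$ and $b$, whose centres lie in one coset of $M\mathbb T$. If $b\in F(a)$, a ball is *pivotal* when it meets every path from $a$ to $b$ in $F(a)$. Let $X$ be the number of pivotal balls of the family. We show that, for some $\eta=\eta(m,x,y)>0$ and each $\kappa$,
$$
\mathbb E\big[(1+\eta)^{X};\ b\in F(a),\ \sigma(a)=\kappa\big]\le1.\tag{7}
$$
In this subsection $C$ and $K$ may depend on $m$.

**The surgery.** Call the circle of radius $m+1$ the *rim* of $B$. Appendix B.2 associates to any spins on the rim a *standard filling* of $B$, with two properties:

- its hexagons of spin $\kappa$ form one face, which does not touch the rim hexagons of spin $\kappa$;
- the bonds touching $B$ form a connected graph, through nodes of $B$.

Let $c$ contribute to (7), let $S$ be a set of pivotal balls, and let $c_S$ be obtained by filling them in the standard way. The rim of a pivotal ball is not constant, so some bond enters the ball. Hence $c_S$ is connected.

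Subdivide all arcs at the midpoints of their bonds, so that each node carries at most one arc of the digraph. For a ball $B$ with standard filling, let $I(B)$ be the subgraph of arcs at nodes of $B$. It is connected as an undirected graph, has at most $K$ vertices and arcs, and contains every $\kappa$-face meeting the rim. Different balls give arc-disjoint subgraphs.

For any connected web $c'$, define a multigraph $G(c')$ on its $\kappa$-faces. For each ball with standard filling, and each pair of hexagons of spin $\kappa$ on its rim, draw an edge between their faces. We take $K$ large enough to bound the number of edges per ball. By Cauchy–Schwarz along $I(B)$, the hypothesis of (A.3) holds with $\varepsilon=1/(2K^2)$. Thus
$$
\sum_\gamma\varepsilon^{|\gamma|}\,\tau\big(D(c')/\gamma\big)\le\tau(c').\tag{8}
$$
The sum is over self-avoiding paths of $G(c')$ from $F(a)$ to $F(b)$, and $D/\gamma$ is $D$ with the vertices of $\gamma$ identified.

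**Recovering $S$.** A path from $a$ to $b$ in the face of $c$ defines a walk in $G(c_S)$, with one step for each excursion through a ball of $S$. Erase its loops to get $\gamma$. Each edge of $\gamma$ joins two hexagons that are connected in $c$ through the corresponding ball.

If $\gamma$ used no edge of some $B\in S$, it would lift to a path in the face of $c$ avoiding $B$, contrary to pivotality. So $\gamma$ determines $S$, and $|\gamma|\le K|S|$. Consequently, at most $C^{|S|}$ pairs $(c,S)$ lead to a given pair $(c_S,\gamma)$.

**Comparing weights.** We claim that
$$
\tau(c)\le C^{|S|}\,\tau\big(D(c_S)/\gamma\big).\tag{9}
$$
Start from $D(c_S)/\gamma$. For each $B\in S$, add one vertex for each hexagon of spin $\kappa$ of $c$ in $B$, and one for each arc midpoint of $c$ bordering $B$. Attach these to $I(B)$ as leaves by two-way edges, which does not change $\tau$. Then add a two-way edge between every pair of vertices of the enlarged $I(B)$. By (A.2), the resulting digraph $D^+$ satisfies $\tau(D^+)\le C^{|S|}\tau(D(c_S)/\gamma)$.

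The arcs of $c$ and $c_S$ away from these balls agree, and the identifications made by $\gamma$ hold in $c$. We can therefore obtain $D(c)$ from $D^+$ as follows. Contract two-way edges to reassemble the $\kappa$-faces of $c$ and to absorb the superfluous vertices, then delete the superfluous arcs. Neither operation increases the number of trees (Appendix A), and (9) follows.

The local fugacities of $c$ and $c_S$ differ by a factor at most $C^{|S|}$. Hence
$$
\sum_c\sum_S\eta^{|S|}W(c)\le\sum_{c'}x^{N(c')}y^{V(c')}\sum_\gamma(C\eta)^{|S(\gamma)|}\,\tau\big(D(c')/\gamma\big),
$$
where we retain only the paths $\gamma$ that arise above. Choose $C\eta=\varepsilon^K$. By (8) the right-hand side is at most $Z$, which proves (7).

### 4.3 Size of the faces

We now prove (B). Fix $m$ large, as specified below, and take $r$ large compared with $m$. Write $F=F(a)$. Its complement $F^{\rm c}$ is connected because the web is connected. Put $\delta(p)={\rm dist}(p,F^{\rm c})$.

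Apply (6) at $a$, and at one hexagon at distance $2r$ from $a$. Up to probability $C{\rm e}^{-\beta r^2}$, we may assume that $F^{\rm c}$ meets both $\Lambda_{r/4}(a)$ and the complement of $\Lambda_r(a)$.

Suppose $F\not\subset\Lambda_r(a)$, and pick $b\in F$ with $|b-a|=r+1$. Call $p$ *special* if $\delta(p)=m$ or $\Lambda_m(p)$ is pivotal. We claim that a path of special hexagons crosses the annulus $r/2\le|p-a|\le3r/4$.

If not, self-duality of $\mathbb T$ gives a circuit $(p_i)$ of non-special hexagons surrounding $a$ in the annulus. Along it, either $\delta>m$ throughout or $\delta<m$ throughout. The first case would disconnect $F^{\rm c}$.

In the second case, join each $p_i$ to $F^{\rm c}$ by a geodesic, and continue inside $F^{\rm c}$ to a fixed base point. This writes the circuit as a sum of closed walks, the $i$th of which lies in $\Lambda_m(p_i)\cup F^{\rm c}$. One of them has non-zero winding, and so meets every path from $a$ to $b$. A path in $F$ can meet it only in $\Lambda_m(p_i)$. This ball is therefore pivotal, a contradiction.

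From the crossing, extract $n=\lfloor r/(5M)\rfloor$ special hexagons. Take the first on the inner boundary of the annulus, and let each subsequent one follow the last visit to the ball of radius $M-1$ about its predecessor. Consecutive ones are at distance $M$, and all mutual distances are at least $M$. There are at most $6r(6M)^n$ such sequences.

Since $\delta(p)=m$ implies $d(p)=m$, successive conditioning in (6) bounds the probability that some sequence has $n/2$ points of this type by
$$
6r(12M)^n\big(C{\rm e}^{-\beta m^2}\big)^{n/2}\le6r\,{\rm e}^{-n}.
$$
The constants here are those of (6), so the inequality holds once $m$ is large enough.

Otherwise at least $n/2$ of the points are centres of pivotal balls, and some coset of $M\mathbb T$ contains $n/(2M^2)$ of them. By (7), summed over $b$, $\kappa$ and the coset, this has probability at most $18(r+1)M^2(1+\eta)^{-n/(2M^2)}$. This proves (B).

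## 5 Electric correlations in the dense phase

### 5.1 Estimates for a fixed web

Let $c$ be connected, with $F(a)\ne F(b)$, and take $\kappa=\sigma(b)$. For a set $U$ of unmarked $\kappa$-faces and $|\zeta|=1$, the expansion of $\log\det$ gives
$$
\mu_\zeta(U):=\log\frac{|\det\Delta_U^\zeta|}{\det\Delta^1_U}=\sum_{\ell}\frac{p(\ell)}{|\ell|}\big(1-{\rm Re}\,\zeta^{{\rm wind}\,\ell}\big).
$$
The sum is over rooted closed walks in $U$, and $p(\ell)$ is their probability for the simple random walk on $D$. Thus $\mu_\zeta$ is non-negative, increasing in $U$, and superadditive over disjoint sets. Since $|\sin kt|\le k|\sin t|$,
$$
\mu_{{\rm e}^{i\pi/k}}(U)\ge k^{-2}\mu_{-1}(U).\tag{10}
$$

Let $\theta$ be a function from faces to $[-1,4]$, equal to $-1$ on $F(a)$ and to $4$ on $F(b)$. Let $o(f)$ be its oscillation over $f$ and the faces adjacent to $f$. Put
$$
\mathcal E=\sum_f|\partial f|\,o(f)^2,\qquad U=\{\kappa\text{-faces with }-1<\theta<4\},
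$$
where $|\partial f|$ counts bonds. We shall prove
$$
\mathcal R\ge\frac{25}{2\mathcal E}\quad\text{if }\sigma(a)=\sigma(b),\tag{11}
$$
$$
\mu_{-1}(U)\ge\log2\quad\text{if }\mathcal E\le\tfrac1{100}.\tag{12}
$$

For (11), let $g$ be the potential of Appendix A between the two marked faces, and let $J(e)$ be the value of $\theta$ on the left of the arc $e$. The boundary of each such face is a closed directed walk in $D$, so $J$ is divergence-free. Therefore
$$
5=\Big|\sum_e\theta(e^-)\nabla g(e)\Big|=\Big|\sum_e\big(\theta(e^-)-J(e)\big)\nabla g(e)\Big|\le\sqrt{\mathcal E}\sqrt{2\mathcal R}.
$$

For (12), it suffices to find $\zeta\in(1,3]$ with $\det\Delta_U^\zeta=0$. Indeed, the cycle-free choices in (5) contribute $\det\Delta_U^1$, and $|1-\zeta^{\pm1}|\le2$. The vanishing then forces $\det\Delta^1_U\le\det\Delta_U^{-1}-\det\Delta_U^1$, where the superscripts are values of the twist.

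Suppose there is no such $\zeta$. Write $\Delta_U^\zeta={\rm diag}(\deg)(1-P_\zeta)$. The Perron root of $P_\zeta$ is below $1$ at $\zeta=1$, and by continuity it stays below $1$ up to $\zeta=3$. So there is $f>0$ on $U$, extended by zero, with $\Delta_U^3f\ge0$. With $X_e=3^{\omega(e)}f(e^+)/f(e^-)$, this reads
$$
\sum_{e:\,e^-=u}(X_e-1)\le0\qquad(u\in U).\tag{13}
$$

We test (13) against a flow around the annulus. Define
$$
\varphi(t)=\max(0,\min(t,1,3-t)),\qquad\psi(t)=\max(0,\min(1,2-t)).
$$
Assign to each face the value $\psi(\theta)$, $\psi(\theta)+\varphi(\theta)^2$ or $\psi(\theta)-\varphi(\theta)^2$, according as its spin is $\kappa$, $\kappa-1$ or $\kappa+1$. The sum of the face boundaries with these coefficients is a divergence-free flow on the web, of total winding $\psi(-1)-\psi(4)=1$. Since $o\le1/10$, it vanishes on the boundaries of the marked faces. On an arc with left face $l$ and right face $r$ it equals
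$$
J(e)=\varphi_l^2+\varphi_r^2+\psi_l-\psi_r .
$$
Hence $J$ is divergence-free on $D$, and $\sum_eJ(e)\omega(e)=1$.

If $\psi_l\ne\psi_r$, then $\varphi_l,\varphi_r\ge9/10$. It follows that $J\ge0$, that $J$ is supported on arcs with both ends in $U$, and that
$$
\big|\sqrt{J(e)}-\sqrt2\,\varphi(\theta(e^-))\big|\le(1+\sqrt2)\,o(e^-).
$$
Let $\pi_e$ be the maximum of $J$ over the arcs leaving $e^-$. Then $0\le\sqrt{\pi_e}-\sqrt{J(e)}\le5\,o(e^-)$.

We use (13) and the elementary bound $J\log X-\pi(X-1)\le(\pi-J)^2/\pi$. Summing over arcs with $\pi_e>0$, we find
$$
\log3=\sum_eJ(e)\log X_e\le\sum_e\frac{(\pi_e-J(e))^2}{\pi_e}\le4\sum_e\big(\sqrt{\pi_e}-\sqrt{J(e)}\big)^2\le100\,\mathcal E\le1 .
$$
This is a contradiction, and (12) follows.

### 5.2 Power-law growth

Let $\rho(p)$ be the smallest radius of a ball about $p$ containing $F(p)$ and all adjacent faces. By (B) and a union bound, $\mathbb P(\rho(p)>t)\le C{\rm e}^{-\beta t}$ for $p\in\Lambda_{L/5}$ and $t\le L/20$.

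Take $r,T\ge1$ with $4r{\rm e}^{5T}\le R$. Let $\theta(p)$ be $-1+T^{-1}\log(|p-a|/r)$, truncated to $[-1,4]$. Choose one hexagon in each face, and give the face the value of $\theta$ there. Let $\mathcal G$ be the event that $\rho(p)\le|p-a|/4$ throughout the annulus $r/2\le|p-a|\le2r{\rm e}^{5T}$.

On $\mathcal G$, the marked faces are distinct and have values $-1$ and $4$. If $o(f)>0$, then $f$ or an adjacent face meets $\{r\le|p-a|\le r{\rm e}^{5T}\}$, so $f$ lies in the larger annulus. For each $p\in f$ we then have $o(f)\le C\rho(p)/(T|p-a|)$. Summing over hexagons gives
$$
\mathbb P(\mathcal G^{\rm c})\le C{\rm e}^{-\beta r},\qquad\mathbb E[\mathcal E;\mathcal G]\le\frac C{T^2}\sum_p|p-a|^{-2}\le\frac CT.\tag{14}
$$

Fix $T$ and $r_0$ so large that, for each $r\ge r_0$, the event $\mathcal G\cap\{\mathcal E\le1/100\}$ has probability at least $3/4$. Apply this at the scales $r_j=r_0{\rm e}^{5Tj}$, with the same choice of hexagons in the faces. There are $n\ge(\log R)/(5T)-C$ admissible scales, and their sets $U$ are disjoint. By Markov's inequality, with probability at least $1/2$, the event occurs at no fewer than $n/2$ scales.

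Choose $k$ such that $\zeta={\rm e}^{i\pi/k}$ satisfies $|1-\zeta|\le\min(1,\tilde n)$. If $\sigma(a)\ne\sigma(b)$, then $\det\Delta^1=\tau(c)$ by (2). Otherwise $\det\Delta^1=\tau(c)\mathcal R\ge\tau(c)$, by (4) and (11). Equations (3), (10) and (12) now give, with probability at least $1/2$,
$$
w_c(\tilde n)\ge|1-\zeta|^2\,2^{n/(2k^2)}\,\tau(c).
$$
Dropping the disconnected webs, we have $Z^{ab}(\tilde n)/Z\ge\mathbb E[w_c(\tilde n)/\tau(c)]$. This proves (C), with $\alpha=(\log2)/(10Tk^2)$.

### 5.3 The logarithmic law

By (4), the limit in (D) is $\mathcal R$. The lower bound follows from (11), (14) and Markov's inequality, with $r=R^{1/4}$ and $T=(\log R)/10$.

For the upper bound, choose a uniform point on a segment of length $R$ that bisects $ab$ orthogonally and is centred on it. Let $\gamma$ be a path in $\mathbb T$ following the straight lines from $a$ to this point and on to $b$. It stays in $\Lambda_{2R}(a)$. It meets a ball $\Lambda_s(p)$, $s\ge1$, with probability at most $Cs/t(p)$, where $t(p)=1+{\rm dist}(p,\{a,b\})$.

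The boundaries of the faces met by $\gamma$ form a connected set. They therefore contain a self-avoiding undirected path in $D$ from $F(a)$ to $F(b)$. Averaging over $\gamma$ gives a unit flow $I$. If $p$ is the hexagon of spin $\kappa$ at the source of the arc $e$, then $|I(e)|\le C\rho(p)/t(p)$.

With probability tending to $1$, we have $\rho\le R$ throughout $\Lambda_{4R}(a)$. On this event (A.2) yields
$$
\mathcal R\le C\sum_{p\in\Lambda_{3R}(a)}\rho(p)^2/t(p)^2 ,
$$
whose expectation there is at most $C\log R$. Markov's inequality completes the proof of (D).

## 6 Conclusion

At $q={\rm e}^{i\pi/3}$, the curve $x=x_{\rm c}(y)$ separates a phase of microscopic webs from a space-filling critical phase. The latter includes arbitrarily large finite fugacities. The frozen non-critical region suggested by the numerical data of [2] is therefore absent at this value of $q$, although orientational order may coexist with criticality.

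We have not treated the dilute curve $x=x_{\rm c}(y)$ itself, nor determined the exponents or the central charge. In (C) we have only a lower bound. The argument also needs $y>0$, since the standard filling creates vertices. Other values of $q$ remain open, as the determinant (1) is particular to $[3]_q=0$.

## A Some results on balanced digraphs

Let $D$ be connected and balanced, with Laplacian $\Delta$, and write $\nabla g(e)=g(e^-)-g(e^+)$. Rows and columns of $\Delta$ sum to zero, so all its principal cofactors equal $\tau(D)$. For real $g$,
$$
\langle g,\Delta g\rangle=\tfrac12\sum_e\nabla g(e)^2.\tag{A.1}
$$

The *potential* between $u$ and $v$ solves $\Delta g=\delta_u-\delta_v$, and the *resistance* is $\mathcal R=g(u)-g(v)$. Cramer's rule gives $\mathcal R=\tau(D/uv)/\tau(D)$, and (A.1) gives $\sum\nabla g^2=2\mathcal R$. For any signed unit flow $I$ from $u$ to $v$ we have $\mathcal R=\sum I\,\nabla g$. Hence
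$$
\frac{\tau(D/uv)}{\tau(D)}=\mathcal R\le2\sum_eI(e)^2.\tag{A.2}
$$
In particular, $\mathcal R\le2k$ if an undirected path of length $k$ joins $u$ to $v$. Adding a two-way edge $uv$, that is, a pair of opposite arcs, is a rank-one change of $\Delta$. It multiplies $\tau$ by $1+\mathcal R\le1+2k$.

In any rooted digraph, deleting arcs cannot increase the number of trees. Neither can contracting a two-way edge, since each tree of the contracted digraph extends by one of the two arcs.

Finally, let $G$ be an undirected multigraph on vertices of $D$ such that $\varepsilon\sum_{uv\in G}(g(u)-g(v))^2\le\langle g,\Delta g\rangle$ for all $g$. We show that
$$
\sum_\gamma\varepsilon^{|\gamma|}\tau(D/\gamma)\le\tau(D),\tag{A.3}
$$
the sum being over self-avoiding paths of $G$ between two given vertices.

Write $\Delta=\Delta_0+\varepsilon\Delta_G$. For a forest $\Phi\subset G$, let $t(\Phi)$ be the principal cofactor of $\Delta_0$ after identifying the vertices in each component of $\Phi$. This is the determinant of a real matrix with positive semidefinite symmetric part, so $t(\Phi)\ge0$. Each edge of $G$ contributes a matrix of rank at most one. Expanding in these gives
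$$
\tau(D)=\sum_\Phi\varepsilon^{|\Phi|}t(\Phi),\qquad\varepsilon^{|\gamma|}\tau(D/\gamma)=\sum_{\Phi\supset\gamma}\varepsilon^{|\Phi|}t(\Phi).
$$
A forest contains at most one path between two given vertices, and (A.3) follows.

## B Two lattice constructions

### B.1 Supercritical webs in a ball

Let $x>x_{\rm c}$. We show that, for large $\ell$, the connected webs in $\Lambda_\ell$ with spin $1$ at $(\ell,0)$ have total weight at least ${\rm e}^{\beta\ell^2}$. The method is the usual concatenation of polygons [16].

Call a connected web a *bridge* if its highest and lowest rows of non-zero spins each contain a single such spin, equal to $1$. Given any connected web, copy the leftmost non-zero spin of its top row to the upper-left neighbour, and put a spin $1$ above that. Do likewise at the bottom. These moves are isotopies or add a digon. They inject webs into bridges and change $W$ by a bounded factor.

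For infinitely many $n$ we have $p_nx^n\ge{\rm e}^{\beta n}$. The displacement between the two ends of the resulting bridges takes $O(n^2)$ values. We can thus fix $n$ and a finite family of bridges, with a common displacement, whose total weight is at least ${\rm e}\,x^2$.

Stacking two bridges end to end is a connected sum that removes two bonds. Each added bridge therefore multiplies the total weight by at least ${\rm e}$. A stack stays within bounded distance of a line in a fixed non-horizontal direction.

Give spin $1$ to the segment from $(0,0)$ to $(\ell,0)$. On it place $k=\lfloor\beta\ell\rfloor$ stacks of $k$ bridges each, at a large constant spacing. For small $\beta$ they are mutually non-adjacent and fit in $\Lambda_\ell$. Different choices give different connected webs, of total weight at least ${\rm e}^{k^2-C\ell}$.

### B.2 The standard filling

We may take $\kappa=0$. Give spin $0$ to $\Lambda_{m-1}(p)$, and alternate the spins $1,2$ around the circle of radius $m$, which we call the *ring*.

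A corner of the ring has three consecutive neighbours on the rim. Call it *bad* if the first and third both have the same spin $s$ as the corner. Change each bad corner to $-s$. Each of its two ring neighbours has one rim neighbour not adjacent to the corner. If that hexagon has spin $-s$, change the ring neighbour to $0$.

A ring hexagon of spin $0$ has rim neighbours $s$ and $-s$. So the zeros form a single central face, which touches no zero of the rim. This is the first property.

For the second, we join every bond touching the ball to the boundary $\partial$ of the central face. A bond between two ring hexagons touches $\partial$. There remain the *outer* links, between ring and rim, and the *radial* links, between two rim hexagons. A radial bond always touches an outer bond, since no node carries exactly one bond. So it suffices to treat outer bonds.

If a ring hexagon is neither a corner nor adjacent to a bad corner, both its links to ring neighbours are bonds. Each of its two outer links touches one of them.

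At a corner that is not bad, the first and third outer links likewise touch bonds between ring hexagons. At least one of these two links is a bond, and the middle link touches it.

At a bad corner, let $h$ be either ring neighbour. Both outer links of $h$ are bonds by construction. If $h$ has spin $0$, they lie on $\partial$. Otherwise they lead to the bond between $h$ and the next ring hexagon, whose spin is $s$. The first and third outer links of the corner are bonds touching those of its two ring neighbours, and the middle link touches both. This proves the second property.
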